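# Rook and Wilf equivalence of partitions: rigidity, inequalities, and the Bloom–McNew conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bloom and Saracino proved that two partitions are rook equivalent if and only if, for every $n$, they are avoided by equally many partitions of $n$. We show that agreement on a set of $n$ of density one already forces rook equivalence. We also refine the forward implication by height and width simultaneously, and extend it to inequalities along the dominance order. The main tool is an explicit formula for the generating function of every pattern. This formula also proves the Bloom–McNew conjecture in a stronger form: for a strict pattern with two nonzero parts differing by 1, the generating function has the unit circle as a natural boundary.

## 1. Introduction

A partition $\lambda$ *contains* a pattern $\mu$ if the Ferrers board of $\mu$ can be obtained from that of $\lambda$ by deleting rows and columns. Otherwise $\lambda$ *avoids* $\mu$. Patterns are always nonempty. The *weight*, *width* and *height* of $\lambda$ are $|\lambda|$, $\lambda_1$ and the number $\operatorname{len}(\lambda)$ of nonzero parts.

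Write $(z;q)_n=\prod_{i=0}^{n-1}(1-zq^i)$ and $(q)_n=(q;q)_n$. Let ${n\brack k}$ be the Gaussian binomial coefficient, and let $h_a$ be the complete homogeneous symmetric polynomial of degree $a$.

Let $a_n(\mu)$ be the number of partitions of $n$ avoiding $\mu$, and put
$$A_\mu(q)=\sum_{n\ge0}a_n(\mu)q^n,\qquad P_\mu(q)=\frac1{(q)_\infty}-A_\mu(q).$$
Thus $P_\mu$ counts the partitions containing $\mu$. Two patterns are *Wilf equivalent* if $A_\mu=A_\tau$. They are *rook equivalent* if their boards have the same rook numbers.

A partition is *strict* if its nonzero parts are distinct, and *super-strict* if they differ pairwise by at least 2.

### Previous results

We use three results of Foata and Schützenberger [FS].

* **(FS1)** Let $\ell\ge\operatorname{len}(\mu),\operatorname{len}(\tau)$. Then $\mu$ and $\tau$ are rook equivalent if and only if the multisets $\{\mu_i+i\}_{i\le\ell}$ and $\{\tau_i+i\}_{i\le \ell}$ are equal.
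* **(FS2)** Every $\mu$ is rook equivalent to a unique strict partition $\hat\mu$.
* **(FS3)** Replacing a tail $(\mu_i,\mu_{i+1},\dots)$ by its conjugate preserves the rook class, provided the result is a partition.

To my knowledge, the best previous results on this notion of avoidance are the following.

* Bloom and Saracino [BS1] proved that rook equivalence implies Wilf equivalence. For patterns of equal width, they refined this by the width of the containing partition. Their proof rests on a signed sum for the containing partitions of a given width.
* In [BS2] they proved the converse. Their proof exhibits one value of $n$ at which two inequivalent patterns have different counts.
* Bloom and McNew [BM] found the leading asymptotics of $a_n(\mu)$. For strict $\mu$, they proved that $A_\mu$ is rational if $\mu$ is super-strict, and gave a recursive algorithm for it. They also proved that $A_\mu$ is not algebraic if $\mu_1-1=\mu_2>0$. They conjectured that $A_\mu$ is not algebraic whenever $\mu$ is strict but not super-strict.

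### New results

The first theorem sharpens the characterization in [BS1, BS2].

**Theorem A.** *Two patterns $\mu,\tau$ are rook equivalent if and only if $a_n(\mu)=a_n(\tau)$ for all $n$ in a set of natural density one.*

In particular, equality for all large $n$ forces equality for all $n$. This does not follow from the asymptotics in [BM]. For example, the inequivalent patterns $(6,4)$ and $(6,3,2)$ have the same leading term there.

The second theorem settles the Bloom–McNew conjecture. It uses MacMahon's series $M_m(q)$, which counts the partitions with exactly $m$ distinct part sizes [M]:
$$\sum_{m\ge0}M_ms^m=\prod_{n\ge1}\Big(1+\frac{sq^n}{1-q^n}\Big)=\frac{((1-s)q;q)_\infty}{(q)_\infty}.\tag{1}$$

Let $\mu$ be strict of height $\ell$. Its *levels* are $c_i=\mu_i+i-\ell$, and they satisfy $c_1\ge\dots\ge c_\ell\ge1$. Let $C$ be the set of distinct levels, and let $m_c$ be the multiplicity of $c\in C$. The $m_c$ are the lengths of the maximal runs of consecutive integers among the nonzero parts of $\mu$. For $c\in C$ define a power series in $s$ by
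$$T_c(s)=\prod_{n=0}^{c-1}\frac1{1-(1-s)q^n}\ \prod_{b\in C\setminus\{c\}}\frac1{(1-(1-s)q^{c-b})^{m_b}}.$$

**Theorem B.** *Let $\mu$ be strict, and let $r=\max_c m_c-1$. Then*
$$A_\mu=\sum_{m=0}^{r}R_mM_m,\qquad\text{where}\quad R_m=\sum_{c\in C}[s^{m_c-1-m}]\,T_c(s)\in\mathbb Q(q),$$
*and $R_r\neq0$. If $\mu$ is super-strict, this reads*
$$A_\mu=\sum_{i=1}^{\ell}\frac1{(q)_{c_i-1}\prod_{j\ne i}(1-q^{c_i-c_j})}.$$
*If $\mu$ is not super-strict, then the unit circle is a natural boundary of $A_\mu$. In particular, $A_\mu$ is then neither algebraic nor D-finite.*

By (FS2) and [BS1], Theorem B determines $A_\mu$ for every pattern.

The last two theorems strengthen the implication from rook equivalence to Wilf equivalence.

**Theorem C.** *Let $\ell\ge\operatorname{len}(\mu)$ and $x=(q^{\mu_1+1},\dots,q^{\mu_\ell+\ell})$. Then*
$$P_\mu=\frac{q^{|\mu|}}{(q)_\infty}\sum_{a\ge0}\frac{(-1)^aq^{\binom a2}h_a(x)}{(q)_{\ell+a}}.\tag{2}$$
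*If $\ell=\operatorname{len}(\mu)$ and $k\geq0$, then*
$$\sum_{\substack{\lambda\text{ contains }\mu\\ \lambda_1\le\mu_1+k}}y^{\operatorname{len}(\lambda)-\ell}q^{|\lambda|}
=\frac{q^{|\mu|}}{(yq;q)_{\mu_1+k}}\sum_{a=0}^k(-y)^aq^{\binom a2}h_a(x){\ell+k\brack \ell+a}.\tag{3}$$
*Consequently, two patterns are contained in equally many partitions of each weight, width and height if and only if they are rook equivalent and have the same width and height.*

The case $y=1$ of (3) is a summed form of [BS1, Theorem 1]. Our proof is a short induction and does not use that theorem.

For partitions of equal weight, write $\mu\trianglelefteq\tau$ if $\mu_1+\dots+\mu_i\le\tau_1+\dots+\tau_i$ for all $i$.

**Theorem D.** *Let $|\mu|=|\tau|$ and $\hat\mu\trianglelefteq\hat\tau$. Then*
$$\sum_{m\le n}a_m(\mu)\le\sum_{m\le n}a_m(\tau)\qquad\text{for all }n.$$
*If moreover $\hat\tau_i\le\hat\mu_i$ for all $i\ge2$, then $a_n(\mu)\le a_n(\tau)$ for all $n$. In particular, for every $n$, the one-row pattern maximizes $a_n$ among the patterns of a given weight.*

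When $\hat\mu=\hat\tau$, applying Theorem D in both directions gives the main theorem of [BS1].

Besides (FS1)–(FS3) and textbook facts, the proofs use one outside result: Ingham's estimate (10) below.

## 2. Proof of Theorem C

Let $v$ be a word in the letters $E,N$. Its *shape* $\operatorname{sh}(v)$ is the partition whose $i$th part is the number of $E$'s preceding the $i$th $N$ from the right. The cells of $\operatorname{sh}(v)$ correspond to the pairs consisting of an $E$ and a later $N$. Hence deleting an $E$ deletes a column, and deleting an $N$ deletes a row.

A nonempty partition $\lambda$ is the shape of a unique word $\omega(\lambda)$ that begins with $E$ and ends with $N$. This is its usual boundary word. The words of shape $\lambda$ are exactly the words $N^i\omega(\lambda)E^j$. It follows that $\lambda$ contains $\mu$ if and only if $\omega(\mu)$ is a subsequence of one, equivalently every, word of shape $\lambda$.

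Let $v$ have $\ell$ letters $N$ and $w$ letters $E$. For $k\ge0$ put
$$F_v(k)=\sum_{v'}y^{\#N(v')-\ell}\,q^{|\operatorname{sh}(v')|},$$
where $v'$ runs over the words that have exactly $w+k$ letters $E$ and have $v$ as a subsequence.

**Lemma 1.** *Let $\mu=\operatorname{sh}(v)$, which may be empty, and let $x=(q^{\mu_i+i})_{i\le\ell}$. Then*
$$F_v(k)=\frac{q^{|\mu|}S_v(k)}{(y;q)_{w+k+1}},\qquad\text{where}\quad S_v(k)=\sum_{a\ge0}(-y)^aq^{\binom a2}h_a(x){\ell+k\brack\ell+a}.$$

*Proof.* We induct on the length of $v$. For the empty word both sides equal $1/(y;q)_{k+1}$.

*Appending $E$.* Splitting at the last $E$, each word counted by $F_{vE}(k)$ is uniquely $v'EN^j$, with $j\ge 0$ and $v'$ counted by $F_v(k)$. So
$$F_{vE}(k)=\frac{F_v(k)}{1-yq^{w+k+1}}.$$
This is the required formula, since $vE$ has the same shape as $v$ and $S_{vE}=S_v$.

*Appending $N$.* Classifying words by their last letter gives
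$$F_{vN}(k)=F_{vN}(k-1)+q^{w+k}F_v(k),\qquad F_{vN}(-1)=0.$$
The shape of $vN$ is $(w,\mu_1,\dots,\mu_\ell)$. It has weight $|\mu|+w$, and its list of variables is $x'=(q^{w+1},qx)$. Since $S_{vN}(-1)=0$, it suffices to prove
$$S_{vN}(k)-(1-yq^{w+k})S_{vN}(k-1)=q^kS_v(k).\tag{4}$$
With $h_{-1}=0$, the coefficient of $(-y)^aq^{\binom a2}$ on the left is
$$h_a(x')\left({\ell+k+1\brack\ell+a+1}-{\ell+k\brack\ell+a+1}\right)-q^{w+k-a+1}h_{a-1}(x'){\ell+k\brack\ell+a}.$$
By the $q$-Pascal rule, this equals
$$q^{k-a}{\ell+k\brack\ell+a}\big(h_a(x')-q^{w+1}h_{a-1}(x')\big).$$
The last factor is $h_a(qx)=q^ah_a(x)$, which proves (4). ∎

Now let $\mu$ be a pattern, and take $v=\omega(\mu)$. The words counted by $F_v(k)$ are the words $N^i\omega(\lambda)E^{\mu_1+k-\lambda_1}$, where $i\ge0$, $\lambda$ contains $\mu$, and $\lambda_1\le\mu_1+k$. Multiplying Lemma 1 by $1-y$ gives (3).

For (2), take $v=N^{\ell-\operatorname{len}(\mu)}\omega(\mu)$. Fix $n$ and let $j\ge n$. Each partition $\lambda$ of $n$ with $\lambda_1\le\mu_1+k$ is the shape of exactly one word with $\ell+j$ letters $N$ and $\mu_1+k$ letters $E$. This word begins with at least $\ell$ letters $N$. So it has $v$ as a subsequence if and only if $\lambda$ contains $\mu$.

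Thus $[y^jq^n]F_v(k)$ counts the partitions of $n$ that contain $\mu$ and have width at most $\mu_1+k$. By Lemma 1, $[q^n](1-y)F_v(k)$ is a polynomial in $y$, and for large $j$ its value at $y=1$ is $[y^jq^n]F_v(k)$. Therefore (3) with $y=1$ holds for every $\ell\ge\operatorname{len}(\mu)$. As $k\to\infty$ we have ${\ell+k\brack\ell+a}\to1/(q)_{\ell+a}$ coefficientwise, and (2) follows.

In the last assertion of the theorem, sufficiency follows from (3) and (FS1), because $h_a$ is symmetric.

For necessity, note that $\mu$ is the unique partition of least weight containing $\mu$. So the refined counts determine the weight, width and height of $\mu$. It remains to show that $P_\mu=P_\tau$ implies rook equivalence. This is the theorem of [BS2], and (2) gives a short proof of it.

Suppose $|\mu|=|\tau|$ and the multisets in (FS1) differ. Let $e$ be the least integer whose multiplicities in them differ. The difference of the two values of $h_1$ in (2) has $q$-order exactly $e$. For $a\ge2$, the difference of the two values of $h_a$ has order at least $e+a-1$. Hence $P_\mu\ne P_\tau$. ∎

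### An operator form of (2)

Define a $\mathbb Q[[q]]$-linear map $\Lambda:\mathbb Q[[q]][[u]]\to\mathbb Q[[q]]$ by
$$\Lambda\Big(\sum_n f_nu^n\Big)=\frac1{(q)_\infty}\sum_n f_n\frac{q^{\binom n2}}{(q)_n}.$$
The sum converges coefficientwise. For $c\ge0$ put
$$g_c=\frac{q^cu}{1+q^cu}.$$

Suppose that $\ell\ge\operatorname{len}(\mu)$ and that all the numbers $c_i=\mu_i+i-\ell$, $i\le \ell$, are nonnegative. We call them the *$\ell$-levels* of $\mu$. Then
$$P_\mu=\Lambda(g_{c_1}\cdots g_{c_\ell}).\tag{5}$$
Indeed,
$$\prod_i g_{c_i}=q^{\sum c_i}\sum_a(-1)^ah_a(q^{c_1},\dots,q^{c_\ell})\,u^{\ell+a}.$$
Since $\sum c_i=|\mu|-\binom\ell2$ and $\binom{\ell+a}2=\binom\ell2+a\ell+\binom a2$, applying $\Lambda$ gives (2).

## 3. Proof of Theorem B

Let $\mathcal R\subset\mathbb Q(q)$ be the ring generated by the functions $1/(1-q^e)$, $e\ge1$. Its elements have poles only at roots of unity. In particular they are regular at $0$ and at $\infty$.

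For every integer $e\ne0$, both $1/(1-q^e)$ and $q^e/(1-q^e)$ lie in $\mathcal R$. Hence $1/(1-(1-s)q^e)\in\mathcal R[[s]]$. The factor with $n=0$ in $T_c$ needs separate treatment, so we fix its meaning here.

**Convention for $T_c$.** In the first product defining $T_c$, the factor indexed by $n=0$ is to be read as $1/(1-s)$. Explicitly, in Theorem B and throughout,
$$T_c(s)=\frac{H_c(s)}{1-s}\prod_{n=1}^{c-1}\frac1{1-(1-s)q^n},\qquad H_c(s)=\prod_{b\in C\setminus\{c\}}\frac1{(1-(1-s)q^{c-b})^{m_b}}.\tag{6}$$

Thus $H_c,T_c\in\mathcal R[[s]]$, and every $R_m$ lies in $\mathcal R$.

**The formula.** Put $z=-1/u$, so that $g_b=1/(1-q^{-b}z)$. The product $\prod_bg_b^{m_b}$ is a proper rational function of $z$. In the local coordinate $s=1-q^{-c}z=1/g_c$ it equals $s^{-m_c}H_c(s)$. Its partial fraction expansion is therefore
$$\prod_{b\in C}g_b^{m_b}=\sum_{c\in C}\sum_{j=1}^{m_c}\alpha_{c,j}\,g_c^j,\qquad\alpha_{c,j}=[s^{m_c-j}]H_c(s)\in\mathcal R.$$
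Setting $z=0$ shows that $\sum\alpha_{c,j}=1$. Since $\Lambda(1)=1/(q)_\infty$, equation (5) gives
$$A_\mu=\sum_{c,j}\alpha_{c,j}\,\Lambda(1-g_c^j).\tag{7}$$

Next,
$$\sum_{j\ge1}(1-g_c^j)s^{j-1}=\frac{1-g_c}{(1-s)(1-sg_c)}=\frac1{1-s}\cdot\frac1{1+(1-s)q^cu}.$$
Apply $\Lambda$ to each coefficient in $s$. Euler's identity $\sum_n(-z)^nq^{\binom n2}/(q)_n=(z;q)_\infty$, together with (1), gives
$$\sum_{j\ge1}\Lambda(1-g_c^j)s^{j-1}=\frac{((1-s)q^c;q)_\infty}{(1-s)(q)_\infty}=\frac{\sum_mM_ms^m}{(1-s)\prod_{n=1}^{c-1}(1-(1-s)q^n)}.$$
Substituting in (7) yields
$$A_\mu=\sum_{c\in C}[s^{m_c-1}]\Big(T_c(s)\sum_mM_ms^m\Big)=\sum_{m=0}^rR_mM_m.$$
If $\mu$ is super-strict, then every $m_c$ is 1 and $A_\mu=\sum_cT_c(0)$, as stated.

**The top coefficient is nonzero.** We have
$$R_r=\sum_{c:\,m_c=r+1}T_c(0),\qquad T_c(0)=\frac1{(q)_{c-1}\prod_{b\ne c}(1-q^{c-b})^{m_b}}.$$
The order of $T_c(0)$ at $q=0$ is $\sum_{b>c}m_b(b-c)$, which is a strictly decreasing function of $c\in C$. The summands therefore have distinct orders, and $R_r\ne0$.

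**The natural boundary.** As in [BM], the obstruction to algebraicity is a logarithm. It need not appear in the leading asymptotics of $a_n(\mu)$, so we detect it at roots of unity of large order.

**Lemma 2.** *Let $\zeta$ be a primitive $k$th root of unity and let $m\ge0$. As $t\downarrow0$,*
$$M_m(\zeta e^{-t})\sim\frac1{m!}\Big(\frac{\log(1/t)}{kt}\Big)^m.\tag{8}$$

*Proof.* Put $q=\zeta e^{-t}$, $L=\log(1/t)$, $\xi_n=q^n/(1-q^n)$ and $p_j=\sum_{n\geq1}\xi_n^j$. Since $|\xi_n|\le1/(e^{nt}-1)\le1/(nt)$, we have $p_j=O(t^{-j})$ for $j\ge2$.

If $k\nmid n$, then $q^n$ lies on one of finitely many radii not ending at 1, so $|1-q^n|$ is bounded below. These $n$ contribute $O(1/t)$ to $p_1$. The multiples of $k$ contribute
$$\sum_{n\ge1}\frac1{e^{knt}-1}=\int_1^\infty\frac{dx}{e^{kxt}-1}+O(1/t)=\frac L{kt}+O(1/t).$$

By (1), $M_m$ is the $m$th elementary symmetric function of the $\xi_n$. By Newton's identities it equals $p_1^m/m!$ plus a linear combination of the other products of power sums of total degree $m$. Each of those is $O(t^{-m}L^{m-2})$. ∎

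Suppose $\mu$ is not super-strict, so that $r\ge1$. For all but finitely many roots of unity $\zeta$, every $R_m$ is regular at $\zeta$ and $R_r(\zeta)\ne0$. For such a $\zeta$, of order $k$, Lemma 2 gives
$$A_\mu(\zeta e^{-t})\sim\frac{R_r(\zeta)}{r!}\Big(\frac{\log(1/t)}{kt}\Big)^r.\tag{9}$$
So $A_\mu$ is holomorphic in the unit disc and unbounded near a dense set of boundary points. The unit circle is therefore a natural boundary. Algebraic and D-finite series have only finitely many singularities, so $A_\mu$ is neither. ∎

**Examples.** The levels of $(5,2)$ are $4,2$, so
$$A_{(5,2)}=\frac1{1-q^2}\Big(\frac1{(q)_3}-\frac{q^2}{1-q}\Big).$$
This agrees with the series computed in [BM], which omits the constant term.

The levels of $(4,2,1)$ are $2,1,1$, so
$$A_{(4,2,1)}=\frac1{(1-q)^3}-\frac q{(1-q)^2}-\frac q{1-q}(1+M_1).$$
Here $M_1=\sum_{n\geq 1} d(n)q^n$, where $d(n)$ is the number of divisors of $n$. Thus $a_n((4,2,1))=\binom{n+1}2-\sum_{1\le j<n}d(j)$ for $n\ge1$. The first values are $1,2,3,5,7,11,14,20$.

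## 4. Proof of Theorem A

Let $\sigma(n)$ be the sum of the divisors of $n$. Ingham [I] proved that
$$[q^n]M_1^2=\sum_{0<j<n}d(j)d(n-j)\sim\frac6{\pi^2}\,\sigma(n)\log^2n.\tag{10}$$
We need only the resulting upper bound.

**Proposition 3.** *Let $F=\sum_{m=0}^rf_mM_m$, where $r\ge1$, $f_m\in\mathbb Z[q]$ and $f_r\ne0$. Write $F=\sum F_nq^n$. Then $Z=\{n:F_n\ne0\}$ has positive upper density.*

*Proof.* **Case $r=1$.** Write $f_1=\sum_{j\in J}\gamma_jq^j$ with all $\gamma_j\ne0$. For large $n$,
$$F_n=\sum_{j\in J}\gamma_j\,d(n-j).$$
We use the Chinese remainder theorem to force divisibility of all but one of these divisor counts, a device that goes back to Erdős [E].

Fix $j_0\in J$ and an odd prime $p\nmid\gamma_{j_0}$. Choose distinct primes $p_j>\max J$ for $j\in J\setminus\{j_0\}$. The congruences
$$n-j\equiv p_j^{\,p-1}\pmod{p_j^{\,p}}\qquad(j\in J\setminus\{j_0\})$$
define one residue class modulo $B=\prod p_j^{\,p}$. For large $n$ in this class, $p$ divides $d(n-j)$ for every $j\ne j_0$. Also $n-j_0$ is coprime to $B$, because $0<|j-j_0|<p_j$.

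The class has $X/B+O(1)$ members $n$ with $j_0<n\le X$. The number of these for which $n-j_0$ is not squarefree is at most
$$\sum_{2\le e\le\sqrt X}\Big(\frac X{Be^2}+1\Big)\le\Big(\frac{\pi^2}6-1\Big)\frac XB+\sqrt X.$$
Since $\pi^2/6-1<1$, the members with $n-j_0$ squarefree have positive lower density. For these, $d(n-j_0)$ is a power of 2. So for all large such $n$,
$$F_n\equiv\gamma_{j_0}d(n-j_0)\not\equiv0\pmod p.$$

**Case $r\ge2$.** By (1), $0\le M_m\le M_1^m$ coefficientwise. Also
$$\sum_{n\le X}[q^n]M_1^m\le\Big(\sum_{1\le n\le X}d(n)\Big)^m\ll(X\log X)^m.\tag{11}$$

Let $Y\subseteq[1,X]$ be any set of at most $\varepsilon X$ integers. Then
$$\sum_{n\in Y}\frac{\sigma(n)}n=\sum_{e\ge1}\frac{\#\{n\in Y:e\mid n\}}e\le\sum_{e\ge1}\frac{\min(\varepsilon X,X/e)}e\le\sqrt\varepsilon\,X\sum_{e\ge1}e^{-3/2}.$$
By (10), it follows that $\sum_{n\in Y}[q^n]M_1^2\ll\sqrt\varepsilon\,(X\log X)^2$, uniformly in $Y$. Apply this to the sets $(Y-i)\cap[1,X]$ and use (11). This gives
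$$\sum_{n\in Y}[q^n]M_r\le\sum_{0\le i\le X}\big([q^i]M_1^{r-2}\big)\sum_{n\in Y}[q^{n-i}]M_1^2\ll\sqrt\varepsilon\,(X\log X)^r.\tag{12}$$

Suppose that $Z$ has density zero. We bound $\sum_{n\in Z,\,n\le X}|F_n|$. For the term $f_rM_r$, apply (12) to finitely many translates of $Z$. For the terms with $m<r$, use (11). The result is
$$\sum_{n\le X}|F_n|=o\big((X\log X)^r\big).$$
Hence, for every root of unity $\zeta$,
$$|F(\zeta e^{-t})|\le t\int_0^\infty\Big(\sum_{n\le X}|F_n|\Big)e^{-tX}\,dX=o\Big(\Big(\frac{\log(1/t)}t\Big)^r\Big).$$
If we choose $\zeta$ with $f_r(\zeta)\ne0$, this contradicts Lemma 2. ∎

*Proof of Theorem A.* Rook equivalent patterns have equal counts for all $n$, by (2) and (FS1).

Conversely, suppose that the coefficients of $\Delta=A_\mu-A_\tau$ vanish outside a set of density zero. Applying Theorem B to $\hat\mu$ and $\hat\tau$, we can write $\Delta$ as a finite sum
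$$\Delta=\sum_mU_mM_m,\qquad U_m\in\mathcal R.$$
Choose a nonzero $Q\in\mathbb Z[q]$ with $QU_m\in\mathbb Z[q]$ for all $m$. The support of $Q\Delta$ lies in finitely many translates of the support of $\Delta$, so it has density zero. By Proposition 3, $U_m=0$ for all $m\ge1$. Thus $\Delta=U_0\in\mathcal R$.

Since $\Delta$ is rational, each sufficiently late coefficient is a fixed linear combination of a bounded number of immediately preceding ones. A set of density zero has arbitrarily long gaps, so the coefficients are eventually zero. Therefore $\Delta$ is a polynomial.

Elements of $\mathcal R$ are regular at $\infty$, so $\Delta$ is constant. Its constant term is $1-1=0$. Hence $P_\mu=P_\tau$, and by Section 2 (or [BS2]) the two patterns are rook equivalent. ∎

## 5. Proof of Theorem D

**Lemma 4.** *Let $\mu$ be strict, and let $\nu$ be obtained by moving one cell from row $j$ to a row $i<j$. Then $(P_\mu-P_\nu)/(1-q)$ has nonnegative coefficients. If $i=1$, so does $P_\mu-P_\nu$.*

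*Proof.* Let $\ell=\operatorname{len}(\mu)$. Let $K=c_i$ and $J=c_j$ be the levels of the two rows, so that $K\ge J\ge1$, and put $e=K-J+1$. The $\ell$-levels of $\nu$ are those of $\mu$ with $K,J$ replaced by $K+1,J-1$. We have
$$g_Kg_J-g_{K+1}g_{J-1}=q^{-e}(1-q^e)\,g_Kg_{K+1}(g_{J-1}-g_J),\tag{13}$$
because both sides equal
$$\frac{q^{K+2J-1}(1-q)(1-q^e)u^3}{(1+q^{J-1}u)(1+q^Ju)(1+q^Ku)(1+q^{K+1}u)}.$$

Define
$$\beta=(\mu_1+1,\dots,\mu_i+1,\ \mu_i+1,\ \mu_{i+1},\dots,\mu_\ell).$$
Let $\alpha$ be obtained from $\beta$ by decreasing $\beta_{j+1}=\mu_j$ by one. It is a partition because $\mu$ is strict. The $(\ell+1)$-levels of $\beta$ are $c_1,\dots,c_\ell$ together with $K+1$. Those of $\alpha$ are the same, with one $J$ replaced by $J-1$.

Multiply (13) by $\prod_{m\ne i,j}g_{c_m}$ and apply (5). We obtain
$$P_\mu-P_\nu=q^{-e}(1-q^e)(P_\alpha-P_\beta).\tag{14}$$

In both $\alpha$ and $\beta$, conjugate the tail beginning at row $j+1$, and call the results $\alpha'$ and $\beta'$. They are partitions, since these tails have at most $\ell-j+1\le\mu_j\le\beta_j$ nonzero rows. By (FS3), (FS1) and (2), $P_{\alpha'}=P_\alpha$ and $P_{\beta'}=P_\beta$.

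Since $\mu_j>\mu_{j+1}$, the partition $\beta'$ is $\alpha'$ with one extra part equal to 1. In particular $\beta'$ contains $\alpha'$. So $P_\alpha-P_\beta$ is the generating function of the set $\mathcal S$ of partitions that contain $\alpha'$ and avoid $\beta'$. The first assertion now follows from (14), because $(1-q^e)/(1-q)$ has nonnegative coefficients.

If $i=1$, then $\alpha'$ and $\beta'$ both begin with two equal rows, so all their columns have length at least 2. Adding a column of length 1 to a partition therefore does not affect whether it contains $\alpha'$ or $\beta'$. This operation is an injection of $\mathcal S$ into itself that raises the weight by one. Hence $(1-q)(P_\alpha-P_\beta)$ has nonnegative coefficients, and (14) gives the second assertion. ∎

*Proof of Theorem D.* We may assume that $\mu$ and $\tau$ are strict and distinct. Let $i$ be the first index with $\mu_i\ne\tau_i$, so that $\mu_i<\tau_i$. Let $j>i$ be the first later index at which the partial sums of $\mu$ and $\tau$ agree. Then $\mu_j>\tau_j$ and $\mu_{j+1}\le\tau_{j+1}$.

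Move a cell of $\mu$ from row $j$ to row $i$, and call the result $\nu$. By the choice of $j$, we have $\nu\trianglelefteq\tau$. The partition $\nu$ is strict, for the following reasons.

* If $i>1$, then $\nu_{i-1}=\tau_{i-1}>\tau_i\ge\nu_i$.
* If $\nu_{j+1}>0$, then $\nu_j\ge\tau_j>\tau_{j+1}\ge\nu_{j+1}$.

Repeating this step reaches $\tau$ after finitely many moves. Summing Lemma 4 over the moves shows that $(A_\tau-A_\mu)/(1-q)$ has nonnegative coefficients. This is the first assertion.

Now suppose $\tau_m\le\mu_m$ for all $m\ge2$. Then $i=1$, and $\nu$ again satisfies $\tau_m\le\nu_m$ for all $m\ge2$. So every move goes to the first row, and Lemma 4 shows that $A_\tau-A_\mu$ has nonnegative coefficients. Taking $\tau=(|\mu|)$ gives the last assertion. ∎

## 6. Open questions

Two natural strengthenings are not proved here.

1. Does $a_n(\mu)=a_n(\tau)$ for infinitely many $n$ imply rook equivalence?
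2. Does $\hat\mu\trianglelefteq\hat\tau$ always imply $a_n(\mu)\le a_n(\tau)$ for each individual $n$?
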